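\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{qn}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pol}{\mathcal{P}}

\begin{document}

\title{Decomposing the vertex set of a hypercube\\ by polynomial interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    Gruslys proved that every set $X \subset \{0,1\}^k$ whose size is a power of
    $2$ tiles some hypercube $\{0,1\}^n$ by isometric copies, which settled a
    question of Offner. We give a one-page proof of this theorem. We regard
    $\{0,1\}^k$ as a finite field and write down a tiling explicitly, using only
    Lagrange interpolation and the factor theorem. The construction shows that
    $n = k\,2^{k(|X|-1)}$ suffices.
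\end{abstract}

\section{Introduction} \label{sec:introduction}

Many decomposition problems have no obstructions other than the evident ones,
once the object being decomposed is large enough. The classical example is due
to Wilson~\cite{Wilson}: divisibility alone decides whether the edge set of a
large complete graph splits into copies of a fixed graph.

This paper is about a result of the same kind for the vertex set of the
hypercube $Q_n$, the graph on $\{0,1\}^n$ whose edges join the points that
differ in a single coordinate. Following~\cite{Gruslys}, we call a set of
vertices an \emph{$H$-set} if it induces a copy of the graph $H$. If $V(Q_n)$ is
a disjoint union of $H$-sets, then $H$ is an induced subgraph of a hypercube and
its order $|H|$ divides $2^n$. Offner~\cite{Offner} asked about the converse.

\begin{qn}[Offner] \label{qn:offner}
    Suppose that $H$ is an induced subgraph of a hypercube and that its order is
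    a power of $2$. Does every hypercube of large enough dimension have a
    partition into $H$-sets?
\end{qn}

The earliest examples come from coding theory. When $n+1$ is a power of $2$, the
codes of Hamming~\cite{Hamming} split $Q_n$ into stars $K_{1,n}$, and
Ramras~\cite{Ramras} obtained similar partitions into other trees. The general
case was settled by Gruslys~\cite{Gruslys}.

\begin{thm}[Gruslys] \label{thm:main}
    For every induced subgraph $H$ of $Q_k$ whose order is a power of $2$, and
    for all sufficiently large $n$, the set $V(Q_n)$ is a disjoint union of
    $H$-sets.
\end{thm}

The proof in~\cite{Gruslys} has two stages. The first constructs two families of
overlapping copies of $H$. One covers each vertex exactly $|H|$ times, and the
other, obtained by induction on $k$, covers each vertex $1 \pmod{|H|}$ times.
The second stage converts these families into a partition by a theorem of
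Gruslys, Leader and Tomon~\cite[Theorem~5]{GLTomon}. That theorem grew out of
the solution of Chalcraft's conjecture by Gruslys, Leader and Tan~\cite{GLTan},
and its proof is a chain of inductions several pages long. Later work of Gruslys
and Letzter~\cite{GL} on grids and of Bonamy, Morrison and Scott~\cite{BMS} on
tori goes through the same two stages, and we know of no earlier proof of
Theorem~\ref{thm:main} that avoids them.

We give a direct proof that needs neither stage. One formula defines a partition
of an auxiliary vector space, and one linear map pulls it back to the hypercube.
The only facts that we assume are the existence of a field of order $2^k$,
Lagrange interpolation and the factor theorem.

\section{Overview of the proof} \label{sec:overview}

We prove the stronger, metric form of the theorem, which is also the form
established in~\cite{Gruslys}. Give each hypercube the Hamming distance. An
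\emph{isometric copy} of a set $X \subset \{0,1\}^k$ is its image under a
distance-preserving map $\{0,1\}^k \to \{0,1\}^n$.

\begin{thm} \label{thm:isometric}
    Let $k \ge 1$, let $X \subset \{0,1\}^k$ have size a power of $2$, and let
    $n \ge k\,2^{k(|X|-1)}$. Then $\{0,1\}^n$ is a disjoint union of isometric
    copies of $X$.
\end{thm}

A distance-preserving map preserves both adjacency and non-adjacency, so
Theorem~\ref{thm:main} follows on taking $X = V(H)$.

The idea is to treat $\{0,1\}^k$ as a field, so that $X$ becomes a subset of a
line. Let $F$ be a finite field, let $X \subset F$ be non-empty and let $V$ be a
vector space over $F$. A \emph{collinear copy of $X$ with direction $u$} is a set
\[
    b + Xu = \{ b + xu : x \in X \},
    \qquad \text{where } b, u \in V \text{ and } u \neq 0.
\]
In $F^N$, such a copy is \emph{axis-parallel} if its direction is one of the
standard basis vectors $e_1, \dotsc, e_N$.

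When $F = \{0,1\}^k$, axis-parallel copies are isometric copies, whereas general
collinear copies need not be. However, we can give each direction a coordinate
of its own. This is the parity-check map behind Hamming's codes~\cite{Hamming};
Herzog and Sch\"onheim~\cite{HS} used it in a similar way to obtain perfect
codes from partitions of vector spaces.

\begin{obs} \label{obs:lift}
    Suppose that $V$ has a partition into collinear copies of $X$ with
    directions among $u_1, \dotsc, u_N$. Then $F^N$ has a partition into
    axis-parallel copies of $X$.
\end{obs}

\begin{proof}
    Let $\sigma : F^N \to V$ be the linear map with $\sigma(e_i) = u_i$ for all
    $i$. The preimages of the parts (some of which may be empty) are disjoint
    and cover $F^N$, so it is enough to partition $\sigma^{-1}(T)$ for each part
    $T = b + Xu_i$. For $v \in F^N$ and $x \in X$ we have
    \[
        \sigma(v) = b + xu_i
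        \quad \Longleftrightarrow \quad
        v - xe_i \in \sigma^{-1}(b).
    \]
    Since $u_i \neq 0$, the equation on the left holds for exactly one $x \in X$
    if $v \in \sigma^{-1}(T)$, and for none otherwise. Hence the sets
    $w + Xe_i$ with $w \in \sigma^{-1}(b)$ partition $\sigma^{-1}(T)$.
\end{proof}

We are therefore free to choose both the space and the directions. The next
lemma, which is proved in Section~\ref{sec:proof}, makes use of this freedom.

\begin{lem} \label{lem:collinear}
    Let $F$ be a field of order $q$, and let $X \subset F$ have size $r$, where
    $r$ divides $q$. Then some vector space over $F$ has a partition into
    collinear copies of $X$ that uses at most $q^{r-1}$ directions.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:isometric}]
    Let $F$ be the field of order $2^k$. Choosing a basis of $F$ over
    $\mathbb{F}_2$ identifies $F$ with $\{0,1\}^k$ in such a way that addition
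    is coordinatewise modulo $2$. Put $N = 2^{k(|X|-1)}$. As $|X|$ divides
    $2^k$, Lemma~\ref{lem:collinear} and Observation~\ref{obs:lift} give a
    partition of $F^N = \{0,1\}^{kN}$ into sets $w + Xe_i$. The point $w + xe_i$
    is obtained from $w$ by adding $x$ to its $i$th block of $k$ bits. So the
    map $x \mapsto w + xe_i$ preserves Hamming distance, and every part is an
    isometric copy of $X$. For $n > kN$, split $\{0,1\}^n$ into subcubes of
    dimension $kN$ and use this partition in each of them.
\end{proof}

\section{Constructing a partition into collinear copies} \label{sec:proof}

It remains to prove Lemma~\ref{lem:collinear}. We write $\Pol_s$ for the
$s$-dimensional space of polynomials in $F[t]$ of degree less than $s$; in
particular, $\Pol_0 = \{0\}$.

\begin{proof}[Proof of Lemma~\ref{lem:collinear}]
    Split $F$ into $m = q/r$ sets of size $r$. By Lagrange interpolation, for
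    each $j \in [m] = \{1, \dotsc, m\}$ there is a polynomial $f_j \in \Pol_r$
    that maps $X$ bijectively onto the $j$th set. Thus
    \begin{equation} \label{eq:labels}
        \text{each element of $F$ equals $f_j(x)$ for exactly one pair
        $(j,x) \in [m] \times X$.}
    \end{equation}

    Let $V = F \times \Pol_r$. For $j \in [m]$, $a \in F$ and
    $g \in \Pol_{r-1}$, define a subset of $V$ by
    \[
        T_{j,a,g} = \Big\{ \big(\, a + x,\ \ f_j(t-a) + (a + x - t)\,g(t) \,\big)
        : x \in X \Big\}.
    \]
    This is the collinear copy $b + Xu$ with
    $b = \big(a,\ f_j(t-a) + (a-t)g(t)\big)$ and $u = (1, g)$. There are
    $q^{r-1}$ directions of this form.

    We claim that the sets $T_{j,a,g}$ partition $V$. Given $(y,P) \in V$, we
    must show that there is exactly one choice of $j, a, g$ and $x \in X$ for
    which
    \begin{equation} \label{eq:solve}
        y = a + x
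        \qquad \text{and} \qquad
        P(t) - f_j(t-a) = (y-t)\,g(t).
    \end{equation}
    Substituting $t = y$, we see that any solution has $P(y) = f_j(x)$.
    By~\eqref{eq:labels}, exactly one pair $(j,x)$ satisfies this, and the first
    equation then holds if and only if $a = y - x$. For these values of $j$, $x$
    and $a$, the polynomial $P(t) - f_j(t-a)$ lies in $\Pol_r$ and vanishes at
    $t = y$. By the factor theorem, it equals $(y-t)\,g(t)$ for exactly one
    $g \in \Pol_{r-1}$. So~\eqref{eq:solve} has exactly one solution, as
    claimed.
\end{proof}

This completes the proof of Theorems~\ref{thm:main} and~\ref{thm:isometric}.

\section{Concluding remarks and open problems}

The formula for $T_{j,a,g}$ has a geometric explanation. The translates $a + X$
cover every point of $F$ exactly $r$ times, a fact that is also the starting
point of~\cite{Gruslys}. If we take each translate $q/r$ times, then we can
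separate them in a second coordinate: the sets $\{(a+x, f_j(x)) : x \in X\}$
partition the plane $F^2$. These sets lie on curves rather than lines. What
Section~\ref{sec:proof} shows is that their preimages under the evaluation map
$(y,P) \mapsto (y, P(y))$ split into collinear copies of $X$, one for each $g$.

This straightening step has a counterpart in cryptography, which guided our
formulation. In an affine \emph{randomized encoding}, a value $f(x)$ is
represented by a longer vector that depends on auxiliary parameters and is
affine in $x$; see Ishai and Kushilevitz~\cite{IK} for the general notion and
Applebaum, Ishai and Kushilevitz~\cite{AIK} for the affine version. We use no
result from those papers.

Gruslys~\cite{Gruslys} conjectured that Theorem~\ref{thm:main} extends to the
Cartesian powers $G^N$ of any finite vertex-transitive graph $G$. Bonamy,
Morrison and Scott~\cite{BMS} confirmed this for the tori $C_\ell^k$ with $\ell$
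even, and found counterexamples for every odd $\ell$ that is not a prime power.
Observation~\ref{obs:lift} and Lemma~\ref{lem:collinear} hold in every
characteristic, so they give the following result. It includes the tori
$C_\ell^k$ with $\ell$ an odd prime, to which neither of those two theorems
applies.

\begin{prop}
    Let $p$ be a prime, let $G$ be a Cayley graph of $(\Z/p\Z)^k$, and let $H$
    be an induced subgraph of $G$ whose order is a power of $p$. Then, for
    $N = |G|^{|H|-1}$, the vertex set of $G^N$ is a disjoint union of $H$-sets.
\end{prop}

\begin{proof}
    Identify $(\Z/p\Z)^k$ with the additive group of the field $F$ of order
    $p^k$, and put $X = V(H)$. By Lemma~\ref{lem:collinear} and
    Observation~\ref{obs:lift}, $F^N$ has a partition into sets $w + Xe_i$. The
    subgraph of $G^N$ induced by such a set is isomorphic to $G[w_i + X]$, and
    hence to $H$, because translations are automorphisms of $G$.
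\end{proof}

Finally, we have not tried to minimise the dimension. The bound in
Theorem~\ref{thm:isometric} is exponential in $k$ when $|X|$ is fixed, but doubly
exponential in $k$ when $X$ is dense in $\{0,1\}^k$.

\begin{qn}
    Is there a constant $C$ such that the conclusion of
    Theorem~\ref{thm:isometric} holds whenever $n \ge C^k$?
\end{qn}

\end{document}
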